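\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=1.2in]{geometry}

\def\PP{\mathbb P}
\def\QQ{\mathbb Q}
\def\FF{\mathbb F}
\def\Tcal{\mathcal T}
\def\Gcal{\mathcal G}
\def\Fcal{\mathcal F}
\def\Lbar{\bar L}
\def\ldim{\underline{\dim}}
\def\udim{\overline{\dim}}
\def\Gal{\mathrm{Gal}}
\def\ord{\operatorname{ord}}
\def\geom{\mathrm{geom}}
\def\arith{\mathrm{arith}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{Arboreal Galois groups without a Minkowski dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Arithmetic dynamics, arboreal Galois representations, Minkowski dimension, Hausdorff dimension, commuting rational maps. 2020 Mathematics Subject Classification: 37P05, 37P15, 11R32, 20E08}

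\begin{document}

\begin{abstract}
Leung and Petsche conjectured that every arboreal Galois group has a Minkowski dimension. We disprove this over number fields. We give an explicit rational map of degree $16$ over $\QQ(\sqrt{-2})$ whose arboreal Galois group at $0$ has lower Minkowski dimension $0.198\ldots$ and upper Minkowski dimension $0.281\ldots$, and we determine both numbers exactly. The base point is neither periodic nor postcritical, and the group is transitive on every level of the tree. In higher degree we give examples in which the ratio of the two dimensions is arbitrarily close to $2$. The oscillation is caused by a periodic cycle of algebraic correspondences of unequal bidegrees. All results are unconditional.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a field of characteristic zero, let $f\in K(x)$ have degree $d\geq2$, and let $\alpha\in\PP^1(K)$. The iterated preimages of $\alpha$ form a rooted tree on which the absolute Galois group of $K$ acts. The image $G_{f,\alpha}$ of this action is the \emph{arboreal Galois group} of $(f,\alpha)$. Put
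\begin{equation}\label{delta}
\delta_N(f,\alpha)=\frac{d-1}{\log(d!)}\cdot\frac{\log[K(f^{-N}(\alpha)):K]}{d^N}.
\end{equation}
For the usual metric on tree automorphisms, the lower and upper Minkowski dimensions of $G_{f,\alpha}$ are
\[
\ldim(G_{f,\alpha})=\liminf_{N\to\infty}\delta_N(f,\alpha),\qquad
\udim(G_{f,\alpha})=\limsup_{N\to\infty}\delta_N(f,\alpha);
\]
see \cite[\S4]{LP}. The first is also the Hausdorff dimension \cite[Thm.~2.4]{BS}. If they agree, their common value is the Minkowski dimension $\dim(G_{f,\alpha})$. A finite extension of $K$ changes $\delta_N$ by $O(d^{-N})$, so it affects neither dimension.

Leung and Petsche \cite[Thm.~1]{LP} proved that the limit exists when the base point is an indeterminate. More precisely, the iterated monodromy groups $G_f^\arith$ and $G_f^\geom$ have Minkowski dimensions, and these are equal. The limit also exists in the examples calculated in \cite{ABCCF,BFHJY,JM,Pink}. The first conjecture of \cite{LP}, which we state in characteristic zero, says that it always does.

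\begin{conj}[Leung--Petsche]\label{LPConj}
For every $f$ and $\alpha$ as above, $\ldim(G_{f,\alpha})=\udim(G_{f,\alpha})$.
\end{conj}

Over infinite extensions of $\QQ$ one can force a failure: start with a surjective arboreal representation and pass to the fixed field of an irregular closed subgroup. The question with arithmetic content is whether the conjecture holds over number fields. We show that it does not.

Let $\rho=\sqrt{-2}$ and let $\omega$ be a primitive cube root of unity. Put
\[
B_\lambda(z)=z\,\frac{z^3-\lambda}{1-\lambda z^3},\qquad
u(x)=\frac{\omega^2x^2-1}{1-\omega x^2},\qquad
\tilde v(z)=\frac{\omega z^2-\rho z+\omega^2}{\omega^2z^2-\rho z+\omega},\qquad a=\frac{3\rho}{5}.
\]
For $m\in\{1,4,16,\dots\}$, define a map of degree $d=16m$ by
\begin{equation}\label{fm}
f_m(x)=\tilde v\bigl(B_a(u(x)^m)\bigr).
\end{equation}
We will see that $f_m$ is defined over $\QQ(\sqrt{-2})$, and we take this as the base field. We will also see that $0$ is neither periodic nor postcritical for $f_m$, and that $G_{f_m,0}$ is transitive on every level of the tree.

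\begin{thm}\label{Main}
Let $f=f_1$. Then $G_{f,0}$ has no Minkowski dimension. In fact
\begin{align*}
\ldim(G_{f,0})&=\lim_{N\ \mathrm{odd}}\delta_N(f,0)=\frac{\log3+\frac{1839}{256}\log2}{\log(16!)}=0.198\ldots,\\
\udim(G_{f,0})&=\lim_{N\ \mathrm{even}}\delta_N(f,0)=\frac{\log3+\frac{87}{8}\log2}{\log(16!)}=0.281\ldots.
\end{align*}
\end{thm}

In higher degree the relative gap can be made larger.

\begin{thm}\label{Ratio}
For every $m\in\{1,4,16,\dots\}$ we have $0<\ldim(G_{f_m,0})<\udim(G_{f_m,0})$. With $d=16m$ and absolute implied constants,
\[
\ldim(G_{f_m,0})=\frac{\frac d4\log2+O(\log d)}{\log(d!)},\qquad
\udim(G_{f_m,0})=\frac{\frac d2\log2+O(\log d)}{\log(d!)}.
\]
In particular, the ratio of the upper to the lower dimension tends to $2$ as $m\to\infty$.
\end{thm}

The failure in Theorem \ref{Main} cannot be detected from any other vertex of the tree. Each of them has a Minkowski dimension, and it takes the generic value.

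\begin{thm}\label{Generic}
Let $f=f_1$ and let $\beta\in f^{-j}(0)$ with $j\geq1$. Over $\QQ(\sqrt{-2},\beta)$ the Minkowski dimension of $G_{f,\beta}$ exists, and
\[
\dim(G_{f,\beta})=\dim(G_f^\geom)=2\,\ldim(G_{f,0})=0.396\ldots.
\]
\end{thm}

The reason for the oscillation is geometric. The map $(f_m,f_m)$ of $\PP^1\times\PP^1$ interchanges the curves
\[
xy=1\qquad\text{and}\qquad x^2y^2+x^2+y^2=0,
\]
and the second curve has a node at $(0,0)$. These curves link one half of the preimage tree of $0$ to the other half. At odd levels the link is the bijection $x\mapsto1/x$, so the two halves generate the same field. At even levels it is a correspondence of bidegree $(2,2)$, and the second half supplies further square roots. The work lies in proving that a positive proportion of these square roots are independent, and in controlling all the earlier levels well enough that they cannot compensate.

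Several ingredients come from earlier work. Ritt \cite{Ritt} constructed unusual commuting maps by factoring a Klein four cover that has a symmetry of order three; Pakovich \cite{Pak} analyses that example and the general passage from $U\circ V$ to $V\circ U$. We use the same device, with a nonabelian symmetry group. Jones and Manes \cite{JM} studied quadratic maps with an automorphism fixing the base point, where two halves of the tree are linked bijectively at every level. Peng and Tucker \cite{PT} study the tree isomorphisms that periodic curves induce for polynomials.

On the arithmetic side, the use of Eisenstein's criterion and of transpositions in inertia groups goes back to Odoni \cite{Odoni}; see also \cite{BJ,JL,Looper}. The use of Siegel's or Faltings' theorem to find new ramification above a strictly preperiodic point appears in Jones \cite{Jones} and Han--Tucker \cite{HT}. Shrinking supports by commutators is standard for branch groups \cite{BGS}.

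We do not know a counterexample over $\QQ$, and we prove nothing about the second conjecture of \cite{LP}, which concerns dimension zero. Our base points are preperiodic. Moreover, for a polynomial other than a power or Chebyshev map, all curves in a non-fibral periodic cycle have the same bidegree \cite[Prop.~1.2]{PT}. This suggests the following replacement for Conjecture \ref{LPConj}.

\begin{conj}
Let $K$ be a number field. For each pair $(f,\alpha)$ there is an $r\geq1$ such that $\delta_N(f,\alpha)$ converges along every residue class modulo $r$. One may take $r=1$ if $f$ is a polynomial or if $\alpha$ is not preperiodic.
\end{conj}

In \S\ref{TreeSect} we describe the preimage fields of $f_m$ by means of an auxiliary tree. We study this tree at the primes $2$, $5$ and $43$ in \S\ref{LocalSect}, and construct Galois elements of small support in \S\ref{SupportSect}. The three theorems are proved in \S\ref{DimSect}.

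\section{An auxiliary preimage tree}\label{TreeSect}

Fix $m\in\{1,4,16,\dots\}$, and write $f=f_m$ and $d=16m$. Let $\Gamma\simeq S_3$ be the group generated by $z\mapsto\omega z$ and $z\mapsto1/z$. It commutes with $z\mapsto z^m$ and with each $B_\lambda$. Put
\[
\pi=B_{2\rho},\qquad \Phi(z)=B_a(z^m),\qquad F=\Phi\circ\pi .
\]
Thus $F$ has degree $d$ and commutes with $\Gamma$.

Suppose that $\lambda^2\neq1$. Then $B_\lambda$ has degree $4$, fixes $0$ and $\infty$, and sends $\pm\omega^i$ to $\omega^i$. Its derivative is $-D_\lambda(z)/(1-\lambda z^3)^2$, where
\[
D_\lambda(z)=\lambda z^6+(2\lambda^2-4)z^3+\lambda .
\]
The preimages of a finite point $y$ under $B_\lambda$ are the roots of
\[
P_{\lambda,y}(T)=T^4+\lambda yT^3-\lambda T-y=(1-\lambda T^3)(B_\lambda(T)-y).
\]
In particular,
\begin{equation}\label{values}
P_{\lambda,y}(\epsilon\omega^i)=(1-\epsilon\lambda)(\omega^i-y)\qquad(\epsilon=\pm1).
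\end{equation}
For $i=1,2$ define
\[
\varphi_i(z)=\frac{z+\omega^i}{z+1},\qquad \psi_i(z)=\frac{z-\omega^i}{z-1}.
\]
For $y\notin\mu_6\cup\{0,\infty\}$ we then have the norm identities
\begin{equation}\label{norms}
\prod_{B_\lambda(x)=y}\varphi_i(x)=\prod_{B_\lambda(x)=y}\psi_i(x)=\psi_i(y),
\qquad
\prod_{x^m=y}\varphi_i(x)=\psi_i(y)\quad\text{if }m>1.
\end{equation}
The first follows from (\ref{values}). The second holds because $m$ is even and $m\equiv1\pmod3$.

The parameter $2\rho$ makes $\pi$ a Klein four cover. To see this, define for $i$ modulo $3$
\[
U_i(z)=\omega^i(z+\omega^i),\qquad X_i(z)=\omega^{-i}z^2-\rho z+\omega^i .
\]
Expanding and using $\rho^2=-2$ gives
\begin{equation}\label{squares}
U_i(\pi(z))=\frac{X_i(z)^2}{1-2\rho z^3},\qquad D_{2\rho}=2\rho X_0X_1X_2 .
\end{equation}
Let $z_0=\rho(1+\sqrt3)/2$. The roots of $X_0$ are $z_0^{\pm1}$, and those of $X_0X_1X_2$ form the orbit $\Gamma z_0$. We have $\pi(z_0)=-1$. From $z_0+z_0^{-1}=\rho$ we get $z_0^3+z_0^{-3}=-5\rho$, so
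\begin{equation}\label{fiftyfour}
(z_0^3-z_0^{-3})^2=-54 .
\end{equation}
From now on we work over
\[
L=\QQ(\rho,\omega,z_0)=\QQ(\mu_{24}),\qquad \Gcal=\Gal(\Lbar/L).
\]

The $X_i$ span the polynomials of degree at most two, so $z$ is a rational function of $X_1/X_0$ and $X_2/X_0$. Also $U_i/U_0=\omega^i\varphi_i$, and $\omega$ is a square in $L$. It follows from (\ref{squares}) that
\begin{equation}\label{Klein}
L(y)=L\bigl(s,\sqrt{\varphi_1(s)},\sqrt{\varphi_2(s)}\bigr)
\qquad\text{whenever }\pi(y)=s\notin\mu_6\cup\{0,\infty\}.
\end{equation}

Let $\Tcal$ be the preimage tree of $z_0$ under $F$, subdivided according to the three factors of $F$. Its successive levels are $Y_0,W_0,S_0,Y_1,W_1,S_1,\dots$, where
\[
Y_0=\{z_0\},\quad W_n=B_a^{-1}(Y_n),\quad S_n=\{s:s^m\in W_n\},\quad Y_{n+1}=\pi^{-1}(S_n).
\]
When $m=1$ we identify $S_n$ with $W_n$. Distinct vertices with the same parent are \emph{siblings}, and $\Tcal_x$ denotes the subtree consisting of $x$ and its descendants. No vertex lies in $\mu_6\cup\{0,\infty\}$, since all three factors of $F$ preserve this set and $z_0$ is not in it.

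\begin{prop}\label{Fields}
The map $f$ is defined over $\QQ(\rho)$. For $N\geq1$,
\[
L(f^{-N}(0))=
\begin{cases}
L(Y_N)=L(S_{N-1})\bigl(\sqrt{\varphi_1(s)},\sqrt{\varphi_2(s)}:s\in S_{N-1}\bigr)&\text{if $N$ is even},\\[3pt]
L(S_{N-1})\bigl(\sqrt{\varphi_1(s)\varphi_2(s)}:s\in S_{N-1}\bigr)&\text{if $N$ is odd}.
\end{cases}
\]
\end{prop}

\begin{proof}
The automorphism of $\QQ(\rho,\omega)$ which fixes $\rho$ and inverts $\omega$ replaces $u$ by $1/u$ and $\tilde v(z)$ by $\tilde v(1/z)$. It fixes $\Phi$, which commutes with $1/z$. Hence it fixes $f=\tilde v\circ\Phi\circ u$.

Put $v=X_0/X_1$, and let $\gamma\in\Gamma$ be the involution $\gamma(z)=\omega^2/z$. By substitution,
\begin{equation}\label{perm}
\tilde v=v\circ\gamma,\qquad \frac{U_0(u(x))}{U_1(u(x))}=x^2,\qquad
U_i(1/z)=\frac{U_{-i}(z)}z,\qquad U_i(\gamma(z))=\frac{\omega\,U_{2-i}(z)}z .
\end{equation}
The second identity and (\ref{squares}) give $u\circ v=\pi$. Since $\gamma$ commutes with $\Phi$ and $F$, induction gives
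\begin{equation}\label{iterates}
f\circ v=v\circ\gamma\circ F,\qquad f^N=v\circ F^{N-1}\circ\Phi\circ\gamma^N\circ u .
\end{equation}
As $v^{-1}(0)=\{z_0,1/z_0\}$, we have $f^N(x)=0$ if and only if $u(x)=\gamma^N(s^{\pm1})$ for some $s\in S_{N-1}$. By (\ref{perm}), the points of $f^{-N}(0)$ are therefore the square roots of
\begin{equation}\label{points}
\frac{U_0(s)}{U_1(s)},\ \frac{U_0(s)}{U_2(s)}\quad(N\text{ even}),\qquad\qquad
\frac{U_2(s)}{U_1(s)},\ \frac{U_1(s)}{U_2(s)}\quad(N\text{ odd}),
\end{equation}
for $s\in S_{N-1}$. Each ratio is a M\"obius function of $s$, so it generates $L(s)$. The proposition now follows from (\ref{Klein}).
\end{proof}

The two curves mentioned in the introduction are parametrized by $(v(z),v(\omega/z))$ and $(v(z),v(1/z))$. They are interchanged because conjugation by $\gamma$ interchanges the involutions $\omega/z$ and $1/z$.

\section{Local calculations}\label{LocalSect}

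We begin at the prime $2$.

\begin{lem}\label{Transitive}
We have $|Y_n|=d^n$, $|W_n|=4d^n$ and $|S_n|=d^{n+1}/4$. The group $\Gcal$ is transitive on each level of $\Tcal$, and on the ordered pairs of siblings in each $W_n$.
\end{lem}

\begin{proof}
Embed $\Lbar$ in $\bar\QQ_2$, and let $L_2=L\QQ_2$. The number $z_0-1$ is a root of $T^2+(2-\rho)T+(2-\rho)$, which is Eisenstein over $\QQ_2(\rho,\omega)$. So $z_0-1$ is a uniformizer of $L_2$, and $L_2/\QQ_2$ has ramification index $4$.

Suppose that $x$ is a vertex and that $x-1$ is a uniformizer of $L_2(x)$. For $\lambda\in\{a,2\rho\}$, the polynomial $P_{\lambda,x}(1+T)$ reduces to $T^4$ and has constant term $(1-\lambda)(1-x)$, so it is Eisenstein over $L_2(x)$. The same is true of $(1+T)^m-x$. By induction, $x-1$ is a uniformizer of $L_2(x)$ for every vertex $x$, and each step up the tree has full degree. This gives the sizes of the levels and transitivity on them.

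Let $y\in Y_n$, and normalize the valuation of $L_2(y)$ by $\ord(y-1)=1$. Then $E:=\ord(2)=4d^n$ is congruent to $1$ modulo $3$. The resolvent cubic of $P_{a,y}$ is
\[
T^3+(4-a^2)y\,T+a^2(y^3-1).
\]
Since $a^2=-18/25$, its linear and constant coefficients have valuations $E$ and $E+1$. Its roots therefore have valuation $(E+1)/3$, which is not an integer, so it is irreducible. Thus the Galois group of $P_{a,y}$ over $L(y)$ has order divisible by $12$, and it is doubly transitive.
\end{proof}

\begin{cor}\label{Basic}
The point $0$ is strictly preperiodic and not postcritical for $f$. The absolute Galois group of $\QQ(\rho)$ is transitive on each $f^{-N}(0)$.
\end{cor}

\begin{proof}
We have $u(0)=-1$, $v(\omega^2)=1$ and $v(1)=\rho$. By (\ref{iterates}), the orbit of $0$ is $0\mapsto1\mapsto\rho\mapsto1$.

Let $N\geq1$ and $x\in f^{-N}(0)$, with $s$ as in (\ref{points}). The field $\QQ(\rho,\omega,x)$ contains $s$, hence $z_0$, so it equals $L(x)$. By Lemma \ref{Transitive}, the extension (\ref{Klein}) has degree $4$ over $L(s)$, so $[L(x):L(s)]=2$. Thus $x$ has degree $2\cdot|S_{N-1}|\cdot2=d^N$ over $\QQ(\rho,\omega)$. It follows that $f^{-N}(0)$ consists of $d^N$ distinct conjugate points.
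\end{proof}

Now fix a place of $\Lbar$ of residue characteristic at least $5$. Congruences will refer to this place. Call $x$ \emph{regular} if $x$ is a unit and $x^6\not\equiv1$. The algebraic unit $z_0$ is regular by (\ref{fiftyfour}). In particular the six points of $\Gamma z_0$ are pairwise incongruent.

\begin{lem}\label{Regular}
Let $y$ be regular.
\begin{itemize}
\item[{\bf(a)}] If $1-\lambda^2$ is a unit, then the roots of $P_{\lambda,y}$ are regular. If two of them are congruent, then $D_\lambda$ vanishes at their common residue.
\item[{\bf(b)}] The points of $\pi^{-1}(y)$ are regular and pairwise incongruent. So are the $m$-th roots of $y$.
\end{itemize}
\end{lem}

\begin{proof}
In (a), $P_{\lambda,y}$ is monic and integral with unit constant term, and its values (\ref{values}) on $\mu_6$ are units. So its roots are regular. The map $B_\lambda$ has good reduction, and a multiple root of the reduction of $P_{\lambda,y}$ is a critical point of the reduced map.

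For $\lambda=2\rho$ we have $1-\lambda^2=9$, so (a) applies. If two points of $\pi^{-1}(y)$ were congruent, they would be congruent to a point of $\Gamma z_0$ by (\ref{squares}). Then $y$ would be congruent to a point of $\pi(\Gamma z_0)\subseteq\mu_6$, which is false. The statement about $m$-th roots is clear.
\end{proof}

Let $\Fcal\simeq\FF_2^5$ be the subgroup of $L(z)^\times/L(z)^{\times2}$ generated by $z,\varphi_1,\varphi_2,\psi_1,\psi_2$. We represent its elements by products of subsets of these five functions. The next lemma uses the three degenerations $a\equiv1$, $a\equiv-1$ and $a\equiv\infty$ of $B_a$.

\begin{lem}\label{Nonsquare}
Let $w,w'\in W_n$ be siblings, and let $1\neq\phi\in\Fcal$. Then $\phi(w)\phi(w')$ is not a square in $L(w,w')$.
\end{lem}

\begin{proof}
By Lemma \ref{Transitive}, for each $\phi$ it suffices to treat one pair of siblings in $W_n$. We will embed $\Lbar$ in $\bar\QQ_p$ for $p=43$ or $p=5$. The maximal unramified extension $M$ of $\QQ_p$ contains $L$. It is enough to find siblings $w,w'\in W_n\cap M$ for which $\ord_p(\phi(w)\phi(w'))=1$.

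\medskip\noindent
\underline{Case 1: $\phi\neq z$.} Then $\phi$ has a simple zero at $\epsilon\omega^i$, for some $\epsilon=\pm1$ and $i\in\{1,2\}$. Since $3\rho-5\epsilon$ has norm $43$, we may take $p=43$ and choose the embedding so that $\ord_p(a-\epsilon)=1$. If $y\in M$ is regular, then
\[
P_{a,y}(T)\equiv(T^3-\epsilon)(T+\epsilon y)
\]
has simple roots modulo $p$. So all its roots lie in $M$, and the root $w'\equiv-\epsilon y$ is regular. Starting from $z_0$ and using Lemma \ref{Regular}(b) and Hensel's lemma, we find by induction a regular $y\in Y_n\cap M$. Let $w'$ be as above, and let $w$ be its sibling congruent to $\epsilon\omega^i$. By (\ref{values}), $\ord_p(w-\epsilon\omega^i)=1$. Thus $\ord_p\phi(w)=1$, while $\phi(w')$ is a unit.

\medskip\noindent
\underline{Case 2: $\phi=z$.} Take $p=5$, so that $\ord_p(a)=-1$. If $y\in M$ is regular, then
\[
a^{-1}P_{a,y}(T)\equiv T(yT^2-1).
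\]
By Hensel's lemma, $P_{a,y}$ has a regular root $w'\in M$ and a root $w\in M$ with $w\equiv0$. The equation $w(w^3+ayw^2-a)=y$ gives $\ord_p(w)=1$. As in Case 1, there is a regular $y\in Y_n\cap M$, and its children $w,w'$ are as required.
\end{proof}

\section{Galois elements of small support}\label{SupportSect}

We say that $g\in\Gcal$ is \emph{supported} on a set of vertices if it fixes every vertex of $\Tcal$ outside that set. We use Faltings' theorem \cite{Faltings}: a curve of genus at least $2$ over a number field has only finitely many rational points.

\begin{prop}\label{Transposition}
There is an $n_0\geq1$ with the following property. If $n\geq n_0$ and $w,w'\in W_n$ are siblings, then some $\tau\in\Gcal$ interchanges $w$ and $w'$, is supported on $\Tcal_w\cup\Tcal_{w'}$, and fixes $\sqrt{\psi_i(y)}$ for all $y\in Y_n$ and $i=1,2$. Consequently
\begin{equation}\label{S4}
[L(W_n):L(Y_n)]=24^{d^n}\qquad(n\geq n_0).
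\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{Transitive} and conjugation, it suffices to find $\tau$ for one pair of siblings in $W_n$.

\medskip\noindent
\underline{Step 1: an infinite critical orbit.} Fix an absolute value above $3$, so that $|a|<1$. The Newton polygon of $D_a$ gives a root $c$ with $|c|^3=|a|$. The orbit $\Gamma c$ has six points, so it is the set of all critical points of $B_a$, and each is simple. Put $e_n=F^n(B_a(c))$. The zeros of $B_a$ are simple, so $e_0\neq0$, and $|e_0|\leq|a|^{4/3}$. If $0<|z|^3<|a|$, then $|\pi(z)|=|z|$ and $|F(z)|=|a||z|^m$. Hence the $|e_n|$ are positive and strictly decreasing. The $e_n$ are therefore distinct, finite, and different from $z_0$.

\medskip\noindent
\underline{Step 2: a prime of odd multiplicity.} Let $\Sigma$ be a finite set of primes of $L(c)$ which contains those above $2,3,5,43$ and those at which $c^6-1$ is not a unit. Enlarge it so that the ring $\mathcal O$ of $\Sigma$-integers is principal. Since $1-a^2=43/25$, the three factors of $F$ have good reduction outside $\Sigma$. Write $F=[F_1:F_2]$, with forms of degree $d$ over $\mathcal O$ whose resultant is a unit. The form $R=F_1-z_0F_2$ has $d$ distinct roots, namely the points of $Y_1$.

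Write $e_{n-1}=\xi/\eta$ with $\xi,\eta\in\mathcal O$ coprime. Suppose that $R(\xi,\eta)$ has even valuation at every prime outside $\Sigma$. Since $d$ is even, $e_{n-1}$ is then the $X$-coordinate of an $L(c)$-point on a curve
\[
\kappa Z^2=R(X,1),
\]
where $\kappa$ belongs to a finite set of representatives of $\mathcal O^\times/\mathcal O^{\times2}$. These curves have genus $d/2-1\geq7$, so this happens for only finitely many $n$. For each larger $n$, some prime $\mathfrak q\notin\Sigma$ divides $R(\xi,\eta)$ to an odd power. It cannot divide $F_2(\xi,\eta)$, as the resultant is a unit. Thus
\begin{equation}\label{odd}
\ord_{\mathfrak q}(e_n-z_0)\ \text{is positive and odd}.
\end{equation}

\medskip\noindent
\underline{Step 3: the tree modulo this prime.} Extend $\ord_{\mathfrak q}$ to $\Lbar$. By Lemma \ref{Regular} every vertex is regular. Moreover, two siblings can be congruent only if they lie in some $W_j$ and are congruent to $g(c)$ for some $g\in\Gamma$. In that case $z_0\equiv g(e_j)$. Now $F$ maps $\Gamma z_0$ into the invariant set $\mu_3$, and no point of $\mu_3$ is congruent to a point of $\Gamma z_0$. So at most one of the $e_j$ is congruent to a point of $\Gamma z_0$. By (\ref{odd}) we must have $j=n$, and then $g=1$.

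In particular the points of $Y_n$ are pairwise incongruent, and they represent the entire fibre of the reduction of $F^n$ above $z_0$. Exactly one $y\in Y_n$ is therefore congruent to $e_0$, and the reduction of $F^n$ is unramified there. The reduction of $B_a$ has local degree $2$ at $c$, because the roots of $D_a$ remain distinct. So exactly two children $w,w'$ of $y$ are congruent to $c$. They form the only congruent pair of siblings in $\Tcal$, and
\begin{equation}\label{half}
2\ord_{\mathfrak q}(w-c)=\ord_{\mathfrak q}(y-e_0)=\ord_{\mathfrak q}(z_0-e_n).
\end{equation}

Let $I\subseteq\Gal(\Lbar/L(c))$ be the inertia group of this place. It preserves residue classes, so induction on the level shows that its elements are supported on $\Tcal_w\cup\Tcal_{w'}$. For $y'\in Y_n$, it fixes the unit $\psi_i(y')$, and hence both of its square roots, which are incongruent. By (\ref{odd}) and (\ref{half}), $\ord_{\mathfrak q}(w-c)$ is not an integer, so some $\tau\in I$ moves $w$. This $\tau$ has the required properties.

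The resulting transpositions generate $S_4^{Y_n}$ on $W_n$, which proves (\ref{S4}).
\end{proof}

If $g\in\Gcal$ fixes a vertex $w$, define a character $\chi_w(g):\Fcal\to\{\pm1\}$ by
\[
\chi_w(g)(\phi)=g\bigl(\sqrt{\phi(w)}\bigr)\big/\sqrt{\phi(w)}.
\]
The map $g\mapsto\chi_w(g)$ is a homomorphism on the stabilizer of $w$.

\begin{lem}\label{Pair}
Let $n\geq n_0$, let $w,w'\in W_n$ be siblings, and let $\chi$ be a character of $\Fcal$. There is a $g\in\Gcal$ which is supported on $\Tcal_w\cup\Tcal_{w'}$, fixes $w$, $w'$ and all roots of unity, and satisfies $\chi_w(g)=\chi_{w'}(g)=\chi$.
\end{lem}

\begin{proof}
By Lemma \ref{Nonsquare} and Kummer theory, some $h\in\Gcal$ fixes $w$ and $w'$ and satisfies $\chi_w(h)\chi_{w'}(h)=\chi$. Take $\tau$ from Proposition \ref{Transposition}, and put $g=\tau h\tau^{-1}h^{-1}$. Both $\tau$ and $h\tau^{-1}h^{-1}$ are supported on $\Tcal_w\cup\Tcal_{w'}$, so $g$ is too. It fixes $w$ and $w'$, and as a commutator it fixes all roots of unity. Finally $\chi_w(\tau h\tau^{-1})=\chi_{w'}(h)$, so $\chi_w(g)=\chi$. The same calculation applies at $w'$.
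\end{proof}

Let $A(w,w')$ be the group generated by the elements described in Lemma \ref{Pair}, as $\chi$ varies. A second commutator will give elements supported on a single subtree. For $w\in W_n$, define a set $\Lambda_w$, a group $\Pi_w$ and two functions $\theta_1,\theta_2$ as follows:
\[
\begin{array}{llll}
m>1:&\Lambda_w=\{s:s^m=w\},&\Pi_w=\mu_m,&\theta_i=\varphi_i;\\[3pt]
m=1:&\Lambda_w=\pi^{-1}(w),&\Pi_w=\Gal(L(\Lambda_w)/L(w)),&\theta_i=\psi_i.
\end{array}
\]
In both cases $\Lambda_w$ is the set of children of $w$, and $\Pi_w$ is an abelian $2$-group acting simply transitively on it. For $m=1$ this follows from (\ref{Klein}) and Lemma \ref{Transitive}. After choosing the square roots $\sqrt{\theta_i(x)}$ for $x\in\Lambda_w$, the Galois action on $\Lambda_w$ and on these roots gives a homomorphism
\[
\Gal(\Lbar/L(\mu_m,w))\longrightarrow H_w:=(\{\pm1\}^2)^{\Lambda_w}\rtimes\Pi_w .
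\]
The commutator subgroup $H_w'$ consists of the sign vectors $(\epsilon_1(x),\epsilon_2(x))_{x\in\Lambda_w}$ with $\prod_x\epsilon_1(x)=\prod_x\epsilon_2(x)=1$.

\begin{lem}\label{Single}
Let $n\geq n_0$ and $w\in W_n$. For each sibling $w'$ of $w$, the group $A(w,w')$ maps onto $H_w$. Every element of $H_w'$ is the image of an element of $\Gal(\Lbar/L(\mu_m,w))$ supported on $\Tcal_w$.
\end{lem}

\begin{proof}
The largest elementary abelian quotient of the $2$-group $H_w$ is $\{\pm1\}^2\times\Pi_w/\Pi_w^2$. By (\ref{norms}) we have $\prod_{x\in\Lambda_w}\theta_i(x)=\psi_i(w)$, so the first factor records the action on $\sqrt{\psi_1(w)}$ and $\sqrt{\psi_2(w)}$. The second records the action on $\sqrt w$ if $m>1$, and on $\sqrt{\varphi_1(w)}$ and $\sqrt{\varphi_2(w)}$ if $m=1$. By Lemma \ref{Pair}, $A(w,w')$ maps onto this quotient. By the Burnside basis theorem it maps onto $H_w$.

Let $w''$ be another sibling of $w$. Then $[A(w,w'),A(w,w'')]$ maps onto $H_w'$. Both groups preserve each of $\Tcal_w$, $\Tcal_{w'}$ and $\Tcal_{w''}$, and on each of the last two subtrees one of them acts trivially. So their commutators are supported on $\Tcal_w$.
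\end{proof}

\section{Calculation of the dimensions}\label{DimSect}

When $m=1$ we can find every relation among the square roots that generate $L(Y_{n+1})$ over $L(W_n)$. For $r=(r_1,r_2)\in\{0,1\}^2=\FF_2^2$, write $\varphi^r=\varphi_1^{r_1}\varphi_2^{r_2}$ and $\psi^r=\psi_1^{r_1}\psi_2^{r_2}$.

\begin{prop}\label{Relations}
Let $m=1$ and $n>n_0$, and let $r:W_n\to\FF_2^2$ be a function. The product $\prod_{w\in W_n}\varphi^{r(w)}(w)$ is a square in $L(W_n)$ if and only if $r(w)$ depends only on the ancestor of $w$ in $Y_{n-1}$.
\end{prop}

\begin{proof}
Let $y\in Y_{n-1}$. Repeated use of (\ref{norms}) gives
\begin{equation}\label{relation}
\prod_{w\in W_n\cap\Tcal_y}\varphi_i(w)=\psi_i(y)=\prod_{w\in W_{n-1}\cap\Tcal_y}\varphi_i(w).
\end{equation}
By (\ref{Klein}), the right side is a square in $L(Y_n\cap\Tcal_y)$. This proves sufficiency.

Conversely, suppose that the product equals $\Theta^2$ with $\Theta\in L(W_n)$. By (\ref{Klein}) and (\ref{norms}), the field generated by the vertices of $\Tcal_x$ contains $\sqrt{\psi_i(x)}$ for every vertex $x$. It also contains $\sqrt{\varphi_i(x)}$ if $x$ lies in some $W_j$. So any Galois element acting trivially on $\Tcal_x$ fixes these square roots. We descend three levels in turn.

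First let $w,w'\in W_n$ be siblings. The element of Lemma \ref{Pair} fixes $W_n$ pointwise, and it multiplies $\Theta$ by $\chi(\varphi^{r(w)}\varphi^{r(w')})$. Since $\chi$ is arbitrary, $r(w)=r(w')$. We may thus regard $r$ as a function on $Y_n$, and
\[
\Theta^2=\prod_{y\in Y_n}\psi^{r(y)}(y).
\]
The elements $\tau$ of Proposition \ref{Transposition} therefore fix $\Theta$. Their restrictions generate $\Gal(L(W_n)/L(Y_n))$, so $\Theta\in L(Y_n)$.

Next let $w\in W_{n-1}$. The elements supported on $\Tcal_w$ given by Lemma \ref{Single} fix $Y_n$ pointwise. They multiply $\Theta$ by
\[
\prod_{y\in\Lambda_w}\epsilon_1(y)^{r_1(y)}\epsilon_2(y)^{r_2(y)},
\]
where the signs are subject only to $\prod_y\epsilon_i(y)=1$. Hence $r$ is constant on $\Lambda_w$. We may regard it as a function on $W_{n-1}$, and
\[
\Theta^2=\prod_{w\in W_{n-1}}\psi^{r(w)}(w).
\]

Finally let $w,w'\in W_{n-1}$ be siblings, and apply Lemma \ref{Pair} with $\chi(\varphi_1)=\chi(\varphi_2)=1$. By (\ref{Klein}), the resulting element fixes $Y_n$ pointwise. It multiplies $\Theta$ by $\chi(\psi^{r(w)}\psi^{r(w')})$. The values $\chi(\psi_1)$ and $\chi(\psi_2)$ are arbitrary, so $r(w)=r(w')$.
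\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
For $n>n_0$ we have $|W_n|-|Y_{n-1}|=63\cdot16^{n-1}$. Proposition \ref{Relations} and Kummer theory give
\begin{equation}\label{Kummer}
\begin{split}
[L(Y_{n+1}):L(W_n)]&=4^{63\cdot16^{n-1}},\\
\bigl[L(W_n)\bigl(\sqrt{\varphi^r(w)}:w\in W_n\bigr):L(W_n)\bigr]&=2^{63\cdot16^{n-1}}\qquad(0\neq r\in\FF_2^2).
\end{split}
\end{equation}
Together with (\ref{S4}), the first line shows that
\[
\log[L(Y_{n+1}):L(Y_n)]=16^n\bigl(\log24+\tfrac{63}8\log2\bigr).
\]
Summing over $n$, we obtain
\begin{equation}\label{even}
\log[L(Y_N):L]=\frac{16^N}{15}\Bigl(\log3+\frac{87}8\log2\Bigr)+O(1).
\end{equation}
By Proposition \ref{Fields}, this is $\log[L(f^{-N}(0)):L]$ when $N$ is even. When $N$ is odd and large, Proposition \ref{Fields} and (\ref{Kummer}) give $[L(Y_N):L(f^{-N}(0))]=2^{63\cdot16^{N-2}}$. Since $\frac{87}8-\frac{15\cdot63}{256}=\frac{1839}{256}$, it follows that
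\begin{equation}\label{oddN}
\log[L(f^{-N}(0)):L]=\frac{16^N}{15}\Bigl(\log3+\frac{1839}{256}\log2\Bigr)+O(1)\qquad(N\text{ odd}).
\end{equation}
Substituting (\ref{even}) and (\ref{oddN}) in (\ref{delta}) proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Ratio}]
By Theorem \ref{Main} we may assume that $m>1$. Then $|H_w|=m4^m$ and $[H_w:H_w']=4m$. Let $n\geq n_0$. The field $L(W_n)$ contains $L(S_0)$, and hence $\mu_m$. By (\ref{Klein}) there is an embedding
\[
\Gal(L(Y_{n+1})/L(W_n))\hookrightarrow\prod_{w\in W_n}H_w .
\]
Let $w_1,\dots,w_4$ be the children of some $y\in Y_n$. By Lemma \ref{Single}, the groups $A(w_j,w_4)$ for $j=1,2,3$ together map onto $H_{w_1}\times H_{w_2}\times H_{w_3}$, and the image of the embedding also contains $H_{w_4}'$. So the image meets $\prod_{j=1}^4H_{w_j}$ in a subgroup of index at most $4m$. Put
\[
\Delta=\log\bigl(24\,(m4^m)^4\bigr)=\frac d2\log2+\log(24m^4).
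\]
Using (\ref{S4}), we get
\begin{equation}\label{layer}
d^n\bigl(\Delta-\log(4m)\bigr)\leq\log[L(Y_{n+1}):L(Y_n)]\leq d^n\Delta\qquad(n\geq n_0).
\end{equation}
Write $\ell_N=\log(d!)\,\delta_N(f,0)$. Summing (\ref{layer}) and applying Proposition \ref{Fields} gives
\begin{equation}\label{evenbound}
\Delta-\log(4m)+o(1)\leq\ell_N\leq\Delta+o(1)\qquad(N\text{ even}).
\end{equation}

For odd $N$, only one square root is adjoined for each of the $d^N/4$ points of $S_{N-1}$, in place of two. Hence, for large odd $N$,
\begin{align*}
\log[L(f^{-N}(0)):L(Y_{N-1})]&\leq d^{N-1}\Delta-\frac{d^N}4\log2,\\
\log[L(Y_N):L(f^{-N}(0))]&\leq\frac{d^N}4\log2 .
\end{align*}
Combining these with (\ref{layer}), we find that
\begin{equation}\label{oddbound}
\Delta-\log(4m)+o(1)\leq\ell_N+\frac{d-1}4\log2\leq\Delta+o(1)\qquad(N\text{ odd}).
\end{equation}
Since $\frac{d-1}4\log2>\log(4m)$, every limit point of $\ell_N$ along odd $N$ is strictly smaller than every limit point along even $N$. Positivity and the two asymptotic formulas follow directly from (\ref{evenbound}) and (\ref{oddbound}).
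\end{proof}

\begin{proof}[Proof of Theorem \ref{Generic}]
Let $m=1$, and let $\beta$ be either a point of $f^{-j}(0)$ with $j\geq1$, or an indeterminate $t$. In the first case, (\ref{iterates}) and $\pi=u\circ v$ show that $v^{-1}(\beta)=\{g(y),g(y')\}$ for some $g\in\Gamma$ and some siblings $y,y'\in Y_j$. The two points are distinct because $\pi$ is unramified on $\Gamma Y_j$. In the second case take $g=1$ and $\{y,y'\}=v^{-1}(t)$.

Put $Y_k'=F^{-k}(\{y,y'\})$ and $W_k'=B_a^{-1}(Y_k')$, so that $|Y_k'|=2\cdot16^k$. The group $\Gamma$ permutes the ratios of the functions $U_0,U_1,U_2$. By (\ref{perm}) and (\ref{iterates}), for each $N\geq1$ there is a nonzero $r\in\FF_2^2$ such that
\[
L(f^{-N}(\beta))=L(W_{N-1}')\bigl(\sqrt{\varphi^r(w)}:w\in W_{N-1}'\bigr).
\]
The relations (\ref{relation}) are consequences of (\ref{norms}), so they hold in both cases. For $k\geq1$ they give
\begin{align*}
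[L(W_k'):L(Y_k')]&\leq24^{2\cdot16^k},\\
[L(Y_{k+1}'):L(W_k')]&\leq4^{2\cdot63\cdot16^{k-1}},\\
\bigl[L(W_k')\bigl(\sqrt{\varphi^r(w)}:w\in W_k'\bigr):L(W_k')\bigr]&\leq2^{2\cdot63\cdot16^{k-1}}.
\end{align*}
These bounds are the squares of the degrees used to derive (\ref{oddN}). Taking $\beta=t$, we conclude that $\dim(G_f^\arith)\leq2\,\ldim(G_{f,0})$.

If $\beta\in f^{-j}(0)$, then $W_k'\subseteq W_{j+k}$, and all three bounds are equalities for large $k$. For the first this follows from Proposition \ref{Transposition}. For the others it follows from Proposition \ref{Relations}, applied to functions vanishing outside $W_k'$. So $\dim(G_{f,\beta})$ exists and equals $2\,\ldim(G_{f,0})$.

Finally, \cite[Thm.~1 and \S6]{LP} gives $\udim(G_{f,\beta})\leq\dim(G_f^\arith)=\dim(G_f^\geom)$, which completes the proof.
\end{proof}

\end{document}
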